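\documentclass[10pt]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsfonts}
\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|}
\begin{document}

\begin{center}
{\Large An explicit locally uniformly rotund norm on the space of
continuous functions on a Fedorchuk compact of spectral height 3}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\begin{center}
{\bf Abstract}
\end{center}

Gul'ko, Ivanov, Shulikina and Troyanski proved that $C(X)$ has an
equivalent pointwise lower semicontinuous locally uniformly rotund norm
if the compact $X$ has a fully closed map with metrizable fibers onto a
metrizable compact. We give a short direct proof. The norm is written
down as one series, and its rotundity is checked from the definition.
No renorming theorem is used, and the only result needed beyond basic
facts on compactness is the Tietze extension theorem.

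\bigskip

\section{INTRODUCTION}

A norm $\|\cdot\|$ on a Banach space is {\it locally uniformly rotund}
(LUR) if the conditions
$$
\|h_n\|\to\|h\|,\qquad \|h+h_n\|\to2\|h\|
$$
force $\|h_n-h\|\to0$. The monographs [2] and [13] describe the general
methods for producing such norms. We are concerned with the space $C(X)$
of real continuous functions on a compact Hausdorff space (a
{\it compact}) $X$. It is known to have an equivalent LUR norm when $X$
is a Valdivia compact [2], the Helly compact [13], or, more generally
than the latter, a separable pointwise compact set of functions on a
Polish space, each with countably many discontinuities [7]. Another class
of such compacts is described by the following notion of Fedorchuk
(see [3]).

{\bf Definition 1.1.} {\it A continuous map $f:X\to Y$ between compacts
is fully closed if $f(A)$ and $f(B)$ have only finitely many common
points whenever $A,B\subset X$ are closed and disjoint.}

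The purpose of this note is to give an elementary proof of the main
result of Gul'ko, Ivanov, Shulikina and Troyanski [4, Theorem 1.4].

{\bf Theorem 1.2.} {\it Suppose that $f$ is a fully closed map of a
compact $X$ onto a metrizable compact $Y$, and that every fiber
$X_y=f^{-1}(y)$ is metrizable. Then there is an equivalent norm on $C(X)$
which is LUR and lower semicontinuous for the pointwise topology.}

The theorem applies, for example, to the lexicographic square, a case
settled earlier in [1]; for other ordered compacts see [6].

Three proofs of Theorem 1.2 are known to us, and each obtains the norm
from a general renorming theorem. The original one [4] uses the nonlinear
transfer technique of [13], together with Fedorchuk's results on certain
quotients of $X$ and an approximation by functions on these quotients.
The approximation can be shortened with a classical distance formula
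(see [10, Proposition 2.1]), but the transfer theorem is still needed.
Manev [9] extends functions from the fibers, again through Fedorchuk's
quotients, to identify $C(X)/C(Y)$ with a $c_0$-sum. He then applies the
LUR renorming of $c_0$-sums and the three-space theorem for LUR norms,
which rests on the Bartle--Graves selection theorem. In [10] he verifies
instead the slice criterion of Molt\'o, Orihuela and Troyanski [12].
The results of [9] and [10] cover more compacts than Theorem 1.2, and
we do not reprove these extensions.

Our proof uses none of these tools. As in [4], we work with the
oscillations on the fibers,
$$
\omega_y(g)=\max_{X_y}g-\min_{X_y}g,\qquad y\in Y,\ g\in C(X).
$$
Each $\omega_y$ is a seminorm. To prove that $h_n\to h$ uniformly, it is
enough to control the suprema of $\pm h_n$ on a small neighborhood of
each point of $X$. The obstacle is that there are uncountably many
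neighborhoods, while a series has room for only countably many terms.
However, a sequence of open sets $V_j(y)$ serves all points of one fiber
$X_y$, and for a basic open set $U\subset Y$ we can merge the sets
$V_j(z)$, $z\in U$, into the single functional
$$
g\mapsto\sup_{z\in U}\Big(k\,\omega_z(g)+\sup_{V_j(z)}g\Big).
$$
If $\omega_y(h)>0$, then for a small $U\ni y$ and a large $k$ this
supremum, taken at $h$, is attained at $z=y$. So the functional recovers
the one neighborhood that we need.

The devices behind this argument have predecessors. Adding two families
of convex functions with very unequal weights under a supremum is the
idea of Deville's lemma [2, Lemma VII.1.1]; see also [14]. Haydon,
Molt\'o and Orihuela [7] combine that lemma with a countable base that
isolates the relevant points. Finite covers by sets of small oscillation
are used to prove the LUR property in [5] and [11]. What we add is the
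observation that for a fully closed map the required point $y$ is picked
out in one step, so that Deville's lemma reduces to two inequalities and
no recursion is needed.

Section 2 contains two topological facts, and Section 3 the norm.

\section{FEDORCHUK COMPACTS}

Fedorchuk compacts, introduced by Ivanov [8], are the limits of
well-ordered continuous inverse systems of compacts which start from a
point and in which each map between consecutive terms is fully closed and
has metrizable fibers. The least length of such a system is the
{\it spectral height}. Height 3 corresponds to systems
$X\to Y\to\{\mathrm{point}\}$, so these compacts are exactly the
non-metrizable spaces $X$ of Theorem 1.2. Inverse systems will play no
further role.

From now on $f$, $X$ and $Y$ are as in Theorem 1.2. The first fact is our
only use of full closedness. It is contained in [4, Proposition 3.1], and
we include a short proof.

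{\bf Proposition 2.1.} {\it For $h\in C(X)$ and $\varepsilon>0$, only
finitely many $y\in Y$ satisfy $\omega_y(h)\geq2\varepsilon$.}

{\bf Proof.} For an integer $m$, the sets $A_m=\{h\leq m\varepsilon\}$
and $B_m=\{h\geq(m+1)\varepsilon\}$ are closed and disjoint. For all but
finitely many $m$ one of them is empty. Hence
$\bigcup_m\big(f(A_m)\cap f(B_m)\big)$ is finite. If
$\omega_y(h)\geq2\varepsilon$, then the interval
$[\min_{X_y}h,\max_{X_y}h]$ contains $m\varepsilon$ and
$(m+1)\varepsilon$ for some $m$, and so $y\in f(A_m)\cap f(B_m)$. $\Box$

The second fact is a standard consequence of the metrizability
assumptions.

{\bf Proposition 2.2.} {\it For each $y\in Y$ there is a sequence
$V_1(y),V_2(y),\dots$ of nonempty open subsets of $X$ which contains a
neighborhood base in $X$ at every point of $X_y$.}

{\bf Proof.} Embed $X_y$ in $Q=[0,1]^{\mathbb N}$ and, by the Tietze
theorem, extend the embedding to a continuous map $e:X\to Q$. Put
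$\pi=(f,e):X\to Y\times Q$. Let the $V_j(y)$ list, with repetitions
allowed, the nonempty sets $\pi^{-1}(B)$, where $B$ runs through a
countable base of $Y\times Q$.

Let $x\in X_y$ and let $O\subset X$ be an open set containing $x$. Since
$\pi^{-1}(\pi(x))=\{x\}$, the point $\pi(x)$ lies outside the compact set
$\pi(X\setminus O)$. So some basic set $B\ni\pi(x)$ misses
$\pi(X\setminus O)$, and then $x\in\pi^{-1}(B)\subset O$. $\Box$

\section{PROOF OF THEOREM 1.2}

Write $\|\cdot\|$ for the supremum norm. Fix the sets $V_j(y)$ of
Proposition 2.2 and a countable base $\mathcal U$ of $Y$ consisting of
nonempty sets. For $U\in\mathcal U$, $j,k\in\mathbb N$ and $g\in C(X)$
define
$$
M_U(g)=\sup_{f^{-1}(U)}g,\qquad
\Omega_U(g)=\sup_{z\in U}\omega_z(g),\qquad
P_{U,j,k}(g)=\sup_{z\in U}\Big(k\,\omega_z(g)+\sup_{V_j(z)}g\Big).
$$
List all these functionals as $p_1,p_2,\dots$. Each $p_i$ is a supremum
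of finite linear combinations of point evaluations, so it is sublinear
and pointwise lower semicontinuous. Also $|p_i(g)|\leq C_i\|g\|$, where
$C_i$ is $1$, $2$ or $2k+1$ respectively. Put $q_0=\|\cdot\|$ and
$q_i=\|\cdot\|+p_i/C_i$ for $i\geq1$, and set
$$
\nn{g}^2=\sum_{i=0}^\infty2^{-i}\big(q_i(g)^2+q_i(-g)^2\big).
\eqno(3.1)
$$
The $q_i$ are sublinear and pointwise lower semicontinuous, and
$0\leq q_i\leq2\|\cdot\|$. Therefore $\nn{\cdot}$ is a pointwise lower
semicontinuous norm, and $\|g\|\leq\nn{g}\leq4\|g\|$.

To see that it is LUR, take $h,h_n\in C(X)$ with
$$
\nn{h_n}\to\nn{h},\qquad\nn{h+h_n}\to2\nn{h}.\eqno(3.2)
$$
We begin with the usual convexity argument (compare [2, Fact II.2.3]).

{\bf Claim 1.} {\it For every $i\geq1$ we have $p_i(h_n)\to p_i(h)$ and
$p_i(h+h_n)\to2p_i(h)$.}

{\bf Proof of Claim 1.} For a nonnegative sublinear functional $q$,
$$
D_n(q):=2q(h)^2+2q(h_n)^2-q(h+h_n)^2\geq\big(q(h)-q(h_n)\big)^2\geq0.
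$$
Applying this to every term of (3.1) gives
$0\leq2^{-i}D_n(q_i)\leq D_n(\nn{\cdot})$, and the right side tends to
$0$ by (3.2). So, for each $i\geq0$, first $q_i(h_n)\to q_i(h)$ and then
$q_i(h+h_n)\to2q_i(h)$. It remains to note that $p_i=C_i(q_i-q_0)$.
$\Box$

{\bf Claim 2.} {\it Every neighborhood $O$ of a point $x\in X$ contains
an open set $W\ni x$ with
$$
\limsup_n\,\sup_Wh_n\leq\sup_{O}h+\omega,\qquad\text{where }\omega=0,
$$
provided that $O$ has the form $\{t\in X:|h(t)-h(x)|<\varepsilon\}$ with
$\varepsilon>0$. That is, for such $O$,
$$
\limsup_n\,\sup_Wh_n\leq h(x)+\varepsilon.\eqno(3.3)
$$}

{\bf Proof of Claim 2.} Put $y=f(x)$ and $\delta=\omega_y(h)$.

Suppose that $\delta=0$. Then $X_y\subset O$, so some $U\in\mathcal U$
contains $y$ and misses the compact set $f(X\setminus O)$. The set
$W=f^{-1}(U)$ lies in $O$, and (3.3) holds because
$M_U(h_n)\to M_U(h)\leq h(x)+\varepsilon$.

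Suppose that $\delta>0$. By Proposition 2.1 there is $U\in\mathcal U$
containing $y$ such that
$$
\omega_z(h)\leq\delta/2\quad\text{for all }z\in U\setminus\{y\}.
\eqno(3.4)
$$
In particular $\Omega_U(h)=\delta$. Treating $z=y$ and $z\neq y$
separately in the definition of $\Omega_U(h+h_n)$, we get
$$
\Omega_U(h+h_n)\leq
\max\big\{\delta+\omega_y(h_n),\ \delta/2+\Omega_U(h_n)\big\}.
$$
By Claim 1 the left side tends to $2\delta$, while the second entry of
the maximum tends to $3\delta/2$. Hence
$$
\liminf_n\omega_y(h_n)\geq\delta.\eqno(3.5)
$$

Now choose $j$ so that $W=V_j(y)$ satisfies $x\in W\subset O$, and choose
$k\geq4\|h\|/\delta$. For $z\in U\setminus\{y\}$, (3.4) gives
$$
k\,\omega_z(h)+\sup_{V_j(z)}h\leq k\delta/2+\|h\|\leq k\delta-\|h\|
\leq k\delta+\sup_Wh.
$$
Thus $P_{U,j,k}(h)=k\delta+\sup_Wh$. On the other hand, taking $z=y$ in
the definition of $P_{U,j,k}(h_n)$ gives
$$
\sup_Wh_n\leq P_{U,j,k}(h_n)-k\,\omega_y(h_n).
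$$
By Claim 1 and (3.5), the upper limit of the right side is at most
$P_{U,j,k}(h)-k\delta=\sup_Wh\leq h(x)+\varepsilon$. This proves (3.3).
$\Box$

Fix $\varepsilon>0$. For $x$ and $W$ as in Claim 2 we have
$h>h(x)-\varepsilon$ on $W$, so (3.3) yields
$\limsup_n\sup_W(h_n-h)\leq2\varepsilon$. Finitely many such sets $W$
cover $X$, and therefore
$$
\limsup_n\,\max_X\,(h_n-h)\leq2\varepsilon.
$$
Condition (3.2) also holds for $-h$ and $-h_n$, so the same bound is true
for $h-h_n$. As $\varepsilon$ is arbitrary, $\|h_n-h\|\to0$. Hence the
norm (3.1) is LUR, and Theorem 1.2 is proved. $\Box$

\bigskip
\begin{center}
{\bf References}
\end{center}

[1] G. Alexandrov, Spaces of continuous functions isomorphic to locally
uniformly rotund Banach space, C. R. Acad. Bulg. Sci., 41, no. 8 (1988),
9--12.

[2] R. Deville, G. Godefroy, V. Zizler, Smoothness and renormings in
Banach spaces, Pitman Monographs and Surveys in Pure and Appl. Math. 64,
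Longman, Harlow, 1993.

[3] V. V. Fedorchuk, Fully closed mappings and their applications,
J. Math. Sci., 136 (2006), 4201--4292.

[4] S. P. Gul'ko, A. V. Ivanov, M. S. Shulikina, S. Troyanski, Locally
uniformly rotund renormings of the spaces of continuous functions on
Fedorchuk compacts, arXiv:1811.09200.

[5] R. Haydon, Locally uniformly convex norms in Banach spaces and their
duals, J. Funct. Anal., 254 (2008), 2023--2039.

[6] R. Haydon, J. Jayne, I. Namioka, C. A. Rogers, Continuous functions
on totally ordered spaces that are compact in their order topologies,
J. Funct. Anal., 178 (2000), 23--63.

[7] R. Haydon, A. Molt\'o, J. Orihuela, Spaces of functions with
countably many discontinuities, Israel J. Math., 158 (2007), 19--39.

[8] A. V. Ivanov, On Fedorchuk compacta, in: Mappings and Functors,
Izd. Mosk. Univ., 1984, 31--40 (in Russian).

[9] T. Manev, Fully closed maps and LUR renormability, arXiv:2312.03914.

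[10] T. Manev, Continuous functions on limits of F-decomposable systems,
arXiv:2503.16626.

[11] J. F. Mart\'inez, A. Molt\'o, J. Orihuela, S. Troyanski, On locally
uniformly rotund renormings in $C(K)$ spaces, Canad. J. Math., 62 (2010),
595--613.

[12] A. Molt\'o, J. Orihuela, S. Troyanski, Locally uniformly rotund
renorming and fragmentability, Proc. London Math. Soc., 75 (1997),
619--640.

[13] A. Molt\'o, J. Orihuela, S. Troyanski, M. Valdivia, A nonlinear
transfer technique for renorming, Lecture Notes in Math. 1951, Springer,
Berlin, 2009.

[14] J. Orihuela, S. Troyanski, Deville's master lemma and Stone's
discreteness in renorming theory, J. Convex Anal., 16 (2009), 959--972.

\end{document}
```

**Correction to the wording of Claim 2.** Its statement above should read as follows; the proof is unchanged.

```latex
{\bf Claim 2.} {\it Let $x\in X$, $\varepsilon>0$ and
$O=\{t\in X:|h(t)-h(x)|<\varepsilon\}$. Then there is an open set $W$
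with $x\in W\subset O$ and
$$
\limsup_n\,\sup_Wh_n\leq h(x)+\varepsilon.\eqno(3.3)
$$}
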